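\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Real B\'ezout inequalities for the {\L}ojasiewicz exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the separation exponent of closed semialgebraic subsets of $\rr^N$ by a product of $N$ degrees, in which each degree is counted according to the drop of real dimension that it causes. For two sets described in degrees $a\le b$, the first of dimension $p$, the exponent is at most $\binom{N-1}{\lfloor (N-1)/2\rfloor}a^{N-p}b^p$. The number of inequalities and the dimension of the intersection play no role. For any number of sets, and for any system of polynomial inequalities of different degrees, we prove the corresponding estimate with a factor depending only on $N$. The product of degrees is attained for every degree sequence. Both results hold locally and globally.
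\end{abstract}

\subjclass[2020]{14P10, 14C17, 32B20.}
\keywords{{\L}ojasiewicz exponent, regular separation, semialgebraic set, B\'ezout inequality, error bound.}

\maketitle

\section*{Introduction}

Over the complex numbers, {\L}ojasiewicz exponents obey B\'ezout's theorem. For algebraic sets $X,Y\subset\cc^N$, E.~Cygan \cite{Cy} proved that, with some $C>0$,
\begin{equation}\label{Cy}\tag{C}
\dist(x,X)+\dist(x,Y)\ge C\left(\frac{\dist(x,X\cap Y)}{1+|x|^2}\right)^{\deg X\cdot\deg Y},\qquad x\in\cc^N.
\end{equation}
If $F$ is a polynomial mapping with components of degree $b$ and finitely many zeros on a variety $V$ of dimension $p$, then by a theorem of Z.~Jelonek \cite{J} its exponent at infinity satisfies
\begin{equation}\label{Je}\tag{J}
\mathcal L_\infty(F|V)\ge b-\deg V\cdot b^p.
\end{equation}
In both estimates the degrees of the two objects enter separately.

The known real estimates are expressed through the largest degree $d$. Let $X,Y\subset\rr^N$ be closed semialgebraic sets containing $0$. K.~Kurdyka, S.~Spodzieja and A.~Szlachci\'nska \cite[Theorem 1.1]{KSS}, extending \cite{KS}, showed that near $0$
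\begin{equation}\label{KSS1}\tag{KSS$_1$}
\dist(x,X)+\dist(x,Y)\ge C\dist(x,X\cap Y)^{d(6d-3)^{N+r-1}},
\end{equation}
where $r$ counts the inequalities needed for a basic piece of $X$ and a basic piece of $Y$. When $0$ is isolated in $X\cap Y$, they obtained
\begin{equation}\label{KSS2}\tag{KSS$_2$}
\dist(x,X)+\dist(x,Y)\ge C|x|^{\frac{(2d-1)^{N+r}+1}{2}}.
\end{equation}
For polynomials $f_i$ of degree at most $d$ whose maximum is positive in a punctured neighbourhood of $0$, J.~Koll\'ar \cite[Theorem 4]{K}, following work of J.~Gwo\'zdziewicz \cite{G}, had proved that near $0$
\begin{equation}\label{Ko}\tag{K}
\max_i f_i(x)\ge C|x|^{\beta_Nd^N},\qquad\text{where}\quad \beta_N=\binom{N-1}{\lfloor (N-1)/2\rfloor}.
\end{equation}
For non-isolated zeros, further exponents depending on the number of polynomials are given in \cite{LMP}. S.~Basu and A.~Mohammad-Nezhad \cite{BMN} obtained the exponent $d^{O(N^2)}$, which is independent of this number. For two plane curves, P.~D.~Hoang and H.~D.~Nguyen \cite{HN} obtained $((2d-1)^2+1)/2$.

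Koll\'ar pointed out \cite[Remark 5]{K} that for real polynomials of different degrees the exponent is not bounded by the product of the degrees. The same difficulty arises in counting connected components. There S.~Barone and S.~Basu \cite{BB} found a substitute for the B\'ezout number, in which each degree is raised to the corresponding drop of real dimension.

In this article we show that this weighted product is the correct order of the real {\L}ojasiewicz exponent. For two sets we give an explicit bound (Theorem \ref{two} in Section \ref{local}). If $X$ and $Y$ are described in degrees $a\le b$ and $\dim X\le p$, it yields the exponent
\begin{equation}\label{new}\tag{$*$}
\min\left\{\beta_N\,a^{N-p}b^p,\ \frac{(2a-1)^{N-p}(2b-1)^p+1}{2}\right\}.
\end{equation}
The special case $a=b$ improves \eqref{KSS1} and \eqref{KSS2}, and gives the exponent of \eqref{Ko} for non-isolated intersections. For fixed $a$, the bound grows like $b^p$ instead of $b^{N+r}$. We then treat any number of sets and arbitrary systems of inequalities, with a factor $C_N$ in place of $\beta_N$ (Theorem \ref{many} and Corollary \ref{manysets}). Example \ref{sharp} shows that the dependence on the degrees is optimal. Section \ref{global} contains the global versions, which are real counterparts of \eqref{Cy} and \eqref{Je}.

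For $N=2$ the bound of Theorem \ref{two} is exact. For $N\ge3$ we do not determine the best factor in front of the product of degrees, and we do not compute $C_N$.

The two theorems have independent proofs. In Section \ref{prooftwo} we estimate the bidegrees of the bundle of real normals. In Section \ref{proofmany} we descend through complex varieties which lie close to a given real arc.

\section{The {\L}ojasiewicz exponent at a point}\label{local}

For a finite family $\FF\subset\rr[x_1,\ldots,x_N]$ we write
$$
Z(\FF)=\{x\in\rr^N:f(x)\le0\text{ for }f\in\FF\},\qquad [\FF](x)=\max(\{0\}\cup\{f(x):f\in\FF\}).
$$
An equation is regarded as two inequalities. A set is \emph{described in degree} $a\ge1$ if it is a finite union of sets $Z(\FF)$ given by polynomials of degree at most $a$. Every closed semialgebraic set has such a description \cite{BCR}, and the degree $\kappa(X)$ used in \cite{KSS} comes from one of them. Dimensions of semialgebraic sets are real dimensions, and $\dim_0$ is the dimension at the origin.

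Let $\delta=(\delta_1,\ldots,\delta_N)$ be a sequence of integers with $1\le\delta_1\le\cdots\le\delta_N$, and let $U\subset\rr^N$ be an open semialgebraic set. We say that $\FF$ has \emph{type $\delta$ on $U$} if all its members have degree at most $\delta_N$, and
\begin{equation}\label{type}
\dim\big(U\cap Z(\{f\in\FF:\deg f\le\delta_j\})\big)\le N-j\qquad\text{whenever }\delta_j<\delta_N.
\end{equation}
No condition is imposed on the complex zeros. Any family of degree at most $d$ has type $(d,\ldots,d)$, and adding polynomials of degree at most $\delta_N$ preserves type $\delta$.

Put $\Pi(\delta)=\delta_1\cdots\delta_N$, and let $E(\delta)$ be the largest coefficient of the polynomial
$$
\Phi(w)=\delta_1w\prod_{j=2}^N(\delta_j-1+\delta_jw).
$$
Then
\begin{equation}\label{Ebound}
\Pi(\delta)\le E(\delta)\le\min\left\{\beta_N\Pi(\delta),\ \frac{(2\delta_1-1)\cdots(2\delta_N-1)+1}{2}\right\}.
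\end{equation}
Indeed, $\Pi(\delta)$ is the leading coefficient, and the first upper bound follows on replacing $\delta_j-1$ by $\delta_j$. With $q=\prod_{j\ge2}(2\delta_j-1)$ we have $\Phi(1)=\delta_1q$ and $|\Phi(-1)|=\delta_1$. So every coefficient is at most $\delta_1(q+1)/2\le((2\delta_1-1)q+1)/2$.

\begin{theorem}\label{two}
Let $X=Z(\FF)$, $Y=Z(\GG)$ and $0\in X\cap Y$. Suppose that $\FF$ has type $\delta$ on a neighbourhood of $0$ and that the members of $\GG$ have degree at most $\delta_N$. Then there is $C>0$ such that, for $x$ near $0$,
\begin{align}
[\GG](x)&\ge C\dist(x,X\cap Y)^{E(\delta)}\qquad\text{if }x\in X,\label{loc1}\\
\dist(x,X)+\dist(x,Y)&\ge C\dist(x,X\cap Y)^{E(\delta)}.\label{loc2}
\end{align}
\end{theorem}

The proof is given in Section \ref{prooftwo}. For sets which are not basic we obtain

\begin{cor}\label{twosets}
Let $X,Y\subset\rr^N$ be described in degrees $a\le b$ respectively. Let $0\in X\cap Y$ and $\dim_0X\le p$, where $1\le p\le N$. Then \eqref{loc2} holds with $\delta=(a,\ldots,a,b,\ldots,b)$, where $b$ occurs $p$ times. In particular, it holds with the exponent \eqref{new}.
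\end{cor}

Indeed, near $0$ the left side of \eqref{loc2} is the minimum of the analogous sums for pairs of basic pieces $X'\subset X$, $Y'\subset Y$ containing $0$. Theorem \ref{two} applies to each pair, and $\dist(x,X'\cap Y')\ge\dist(x,X\cap Y)$.

In \eqref{loc1} the inequalities responsible for \eqref{type} are satisfied exactly. The next theorem, proved in Section \ref{proofmany}, allows all the inequalities to be violated.

\begin{theorem}\label{many}
There is an integer $C_N$, depending only on $N$, with the following property. If $\FF$ has type $\delta$ on a neighbourhood of $0\in Z(\FF)$, then for some $C>0$ and all $x$ near $0$,
$$
[\FF](x)\ge C\dist(x,Z(\FF))^{C_N\delta_1\cdots\delta_N}.
$$
\end{theorem}

\begin{cor}\label{manysets}
Let $X_1,\ldots,X_s\subset\rr^N$, $s\ge2$, contain $0$ and be described in degrees $d_1\le\cdots\le d_s$. Put $n_i=\dim_0(X_1\cap\cdots\cap X_i)$ and
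$$
D=d_1^{N-n_1}d_2^{n_1-n_2}\cdots d_{s-1}^{n_{s-2}-n_{s-1}}d_s^{n_{s-1}}.
$$
Then for some $C>0$ and all $x$ near $0$,
$$
\dist(x,X_1)+\cdots+\dist(x,X_s)\ge C\dist(x,X_1\cap\cdots\cap X_s)^{C_ND}.
$$
\end{cor}

Indeed, if $n_i=0$ for some $i<s$, we discard the sets following the first such $X_i$. Choose in each remaining set a basic piece containing $0$, and let $\FF$ consist of all the polynomials describing these pieces. The $N$ factors of $D$ form a type of $\FF$ near $0$. Moreover, $[\FF]$ is locally bounded by a multiple of the sum of the distances to the pieces. We conclude as for Corollary \ref{twosets}.

The following variant of the standard chain of equations (see \cite[Example 1]{K}) shows that the products of degrees cannot be lowered.

\begin{example}\label{sharp}
Let $N\ge2$ and $\delta_N\ge2$. Consider the hypersurfaces
$$
D_j=\{x_{j+1}=x_j^{\delta_j}\}\quad(1\le j<N),\qquad D_N=\{x_2=x_1^{\delta_1}+x_N^{\delta_N}\}.
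$$
Then $\dim(D_1\cap\cdots\cap D_j)=N-j$ and $D_1\cap\cdots\cap D_N=\{0\}$. The arc
$$
\gamma(t)=(t,t^{\delta_1},\ldots,t^{\delta_1\cdots\delta_{N-1}})
$$
lies in $D_1,\ldots,D_{N-1}$ and satisfies the last equation with error $t^{\Pi(\delta)}$. The equations of $D_2,\ldots,D_N$ have non-zero Jacobian at $0$ with respect to $x_2,\ldots,x_N$. So $D_2\cap\cdots\cap D_N$ contains a point with first coordinate $t$ at distance $O(t^{\Pi(\delta)})$ from $\gamma(t)$.

Divide $D_1,\ldots,D_N$ into at least two non-empty consecutive groups and intersect each group. The resulting sets have separation exponent at least $\Pi(\delta)$. Hence the exponents in Theorem \ref{two}, and in Corollary \ref{twosets} for $p<N$, are optimal up to the factor $\beta_N\le2^{N-2}$. The exponents in Theorem \ref{many}, and in Corollary \ref{manysets} for $N>n_1\ge\cdots\ge n_{s-1}\ge1$, are optimal up to the factor $C_N$.
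\end{example}

\section{The {\L}ojasiewicz exponent at infinity}\label{global}

For a closed set $Z\subset\rr^N$ put $\varrho(x,Z)=\min\{1,\dist(x,Z)\}$, with $\varrho(x,\emptyset)=1$.

\begin{theorem}\label{twoglobal}
Let $X=Z(\FF)$ and $Y=Z(\GG)$, where $\FF$ has type $\delta$ on $\rr^N$ and the members of $\GG$ have degree at most $\delta_N$. Then for some $C>0$,
\begin{equation}\label{glob1}
[\GG](x)\ge C(1+|x|)^{\delta_N}\left(\frac{\varrho(x,X\cap Y)}{1+|x|}\right)^{E(\delta)},\qquad x\in X.
\end{equation}
If $X$ and $Y$ are non-empty, then also
\begin{equation}\label{glob2}
\dist(x,X)+\dist(x,Y)\ge C(1+|x|)\left(\frac{\varrho(x,X\cap Y)}{1+|x|}\right)^{E(\delta)},\qquad x\in\rr^N.
\end{equation}
\end{theorem}

For $Z\ne\emptyset$ we have $\dist(x,Z)\le C'(1+|x|)\varrho(x,Z)$. Recall that $\mathcal L_\infty(F|X)$ is the supremum of those $\nu$ for which $|F(x)|\ge C|x|^\nu$ holds, with some $C>0$, for all large $x\in X$. Passing to basic pieces, and taking for $\GG$ the components of $F$ and their negatives in (b), we obtain

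\begin{cor}\label{corglobal}
Let $X\subset\rr^N$ be described in degree $a$, let $\dim X\le p$ with $1\le p\le N$, and let $b\ge a$. Denote by $e$ the number \eqref{new}.

{\rm(a)} If $Y$ is described in degree $b$ and meets $X$, then for some $C>0$,
$$
\dist(x,X)+\dist(x,Y)\ge C\left(\frac{\dist(x,X\cap Y)}{1+|x|^2}\right)^{e},\qquad x\in\rr^N.
$$

{\rm(b)} If $X$ is unbounded and $F$ is a polynomial mapping of degree at most $b$ with $F^{-1}(0)\cap X$ compact, then $\mathcal L_\infty(F|X)\ge b-e$.
\end{cor}

In \cite[Theorem 2.2]{KSS}, inequality (a) has the denominator $1+|x|^d$ and the exponent of \eqref{KSS1}.

The power of $1+|x|$ in \eqref{glob2} cannot exceed $1-\Pi(\delta)$ in general. To see this, take $\delta_1\ge2$ in Example \ref{sharp} and apply the projective involution
\begin{equation}\label{iota}
\iota(x)=(1,x_2,\ldots,x_N)/x_1.
\end{equation}
The degrees do not increase, and the first equation becomes $x_1^{\delta_1-1}x_2=1$. So the type is preserved and the intersection becomes empty. The point $\iota(\gamma(t))$ has norm comparable to $1/t$ and lies within $O(t^{\Pi(\delta)-1})$ of both sets.

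Theorem \ref{many} has the following global form.

\begin{theorem}\label{manyglobal}
The constant $C_N$ can be chosen so that every family $\FF$ of type $\delta$ on $\rr^N$ satisfies, for some $C>0$,
$$
[\FF](x)\ge C\left(\frac{\varrho(x,Z(\FF))}{1+|x|}\right)^{C_N\delta_1\cdots\delta_N},\qquad x\in\rr^N.
$$
\end{theorem}

\section{Proofs of Theorems \ref{two} and \ref{twoglobal}}\label{prooftwo}

Let $U$ be a ball of rational radius centred at $0$, or $U=\rr^N$, and write $E=E(\delta)$. We use the basic facts on semialgebraic sets from \cite{BCR} without further reference.

For a closed semialgebraic set $S$, let $\NN(S)$ be the set of pairs $(x,\xi)\in(S\cap U)\times\rr^N$ such that, for some $\kappa>0$,
\begin{equation}\label{normal}
\langle\xi,x'-x\rangle\le\kappa|x'-x|^2\qquad\text{for all }x'\in S.
\end{equation}
It is enough to check this for $x'$ near $x$, since $\kappa$ may be enlarged. In particular, if a $C^2$ function $\varphi$ has a local maximum on $S$ at $x\in U$, then $(x,\nabla\varphi(x))\in\NN(S)$. The first lemma is known (cf.\ \cite{DIL}).

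\begin{lemma}\label{pure}
The semialgebraic set $\NN(S)$ has dimension $N$ at each of its points.
\end{lemma}

\begin{proof}
Partition $S$ into finitely many Nash manifolds. Then $\NN(S)$ lies in the union of their normal bundles, so its dimension is at most $N$. Let $(x,\xi)$ satisfy \eqref{normal} and let $0<\tau<1/(2\kappa)$. Then $x$ is the only point of $S$ nearest to $y=x+\tau\xi$. If $y'$ is close to $y$ and $x'\in S$ is nearest to $y'$, then $(x',(y'-x')/\tau)$ belongs to $\NN(S)$ and is close to $(x,\xi)$. Hence the map $(x',\xi')\mapsto x'+\tau\xi'$ sends every neighbourhood of $(x,\xi)$ in $\NN(S)$ onto a neighbourhood of $y$.
\end{proof}

Suppose that $S$ is defined over a subfield $K\subset\rr$. Let $\Lambda(S)\subset\cc^N\times\cc^N$ be the smallest algebraic set defined over $K$ which contains $\NN(S)$. Its \emph{components} will always be its $K$-irreducible components. By Lemma \ref{pure}, all of them have dimension $N$. The set $\Lambda(S)$ is invariant under multiplication of $\xi$ by scalars.

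For an algebraic set $\Lambda\subset\cc^N\times\cc^N$ of pure dimension $N$ and $0\le c\le N$, let $m_c(\Lambda)$ be the number of its points in $A\times B$, where $A$ and $B$ are generic affine subspaces of dimensions $c$ and $N-c$. Equivalently,
$$
m_c(\Lambda)=\overline\Lambda\cdot H_1^{N-c}H_2^c,
$$
where $H_1,H_2$ are the hyperplane classes of $\pp^N\times\pp^N$. The first projection of $\Lambda(S)$ lies in the Zariski closure of $S\cap U$. So for every component $\Lambda$ of $\Lambda(S)$,
\begin{equation}\label{vanish}
m_c(\Lambda)=0\qquad\text{if }\dim(S\cap U)<N-c.
\end{equation}
This is how the real dimension enters the proof.

\begin{lemma}\label{step}
Let $f\in K[x]$ have degree at most $d$, where $d\ge1$, and let $S'=S\cap\{f\le0\}$. If $\Lambda'$ is a component of $\Lambda(S')$, then there is a component $\Lambda$ of $\Lambda(S)$ such that either $\Lambda'=\Lambda$, or
\begin{equation}\label{rec}
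m_c(\Lambda')\le d\sum_{i=0}^{c-1}(d-1)^{c-1-i}m_i(\Lambda)\qquad\text{for }0\le c\le N.
\end{equation}
\end{lemma}

\begin{proof}
For a component $\Lambda$ of $\Lambda(S)$, let $M_\Lambda$ be the Zariski closure of the image of
\begin{equation}\label{map}
\Lambda\times\cc\ni(x,\xi,\lambda)\mapsto(x,\xi+\lambda\nabla f(x)).
\end{equation}
It is $K$-irreducible, of dimension at most $N+1$.

Take $(x,\xi)\in\NN(S')$. For large $\kappa$, the function $\varphi(x')=\langle\xi,x'-x\rangle-\kappa|x'-x|^2$ attains its maximum on $S'$ only at $x$. Let $x_n$ maximize the $C^2$ function $\varphi-nf_+^3$ on $S$, where $f_+=\max\{f,0\}$. The sequence $x_n$ is bounded, and its limit points lie in $S'$ and satisfy $\varphi\ge0$. Thus $x_n\to x$. Put
$$
\lambda_n=3nf_+(x_n)^2,\qquad \xi_n=\nabla\varphi(x_n)-\lambda_n\nabla f(x_n).
$$
Then $(x_n,\xi_n)\in\NN(S)$ for large $n$, and $\xi_n+\lambda_n\nabla f(x_n)\to\xi$. Passing to a subsequence, we may assume that all $(x_n,\xi_n)$ lie in one component $\Lambda$. If $\lambda_n=0$ infinitely often, then $(x,\xi)\in\Lambda$. Otherwise $f$ does not vanish identically on $\Lambda$, and $(x,\xi)\in M_\Lambda\cap\{f=0\}$.

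We have covered $\NN(S')$ by finitely many algebraic sets over $K$ of dimension at most $N$. So either $\Lambda'$ equals some $\Lambda$, or it is a component of a proper section $M_\Lambda\cap\{f=0\}$ with $\dim M_\Lambda=N+1$. In the second case
$$
m_c(\Lambda')\le d\;\overline{M_\Lambda}\cdot H_1^{N-c+1}H_2^c,
$$
because $H_1$ and $H_2$ are base point free. The right side vanishes for $c=0$.

Let $c\ge1$. The map \eqref{map} is generically finite. Hence $\overline{M_\Lambda}\cdot H_1^{N-c+1}H_2^c$ is at most the number of isolated solutions in $\Lambda\times\cc$ of $N-c+1$ affine equations in $x$ and $c$ equations of the form $\alpha(\xi)+\lambda q(x)=0$, where $\deg\alpha\le1$ and $\deg q\le d-1$. The latter are sections of the globally generated bundle $\OO(1)$ on the $\pp^1$-bundle of rank one quotients of $\OO(H_2)\oplus\OO((d-1)H_1)$ over $\overline\Lambda$. For sections of globally generated line bundles, the number of isolated common zeros is at most the intersection number \cite[\S12.2]{F}. The push-forward of $c_1(\OO(1))^c$ to $\overline\Lambda$ is $\sum_{i<c}H_2^i((d-1)H_1)^{c-1-i}$. Multiplying by $H_1^{N-c+1}$ we obtain \eqref{rec}.
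\end{proof}

\begin{proposition}\label{bideg}
If $\FF\subset K[x]$ has type $\delta$ on $U$, then $m_c(\Lambda)\le E$ for every component $\Lambda$ of $\Lambda(Z(\FF))$ and every $c$.
\end{proposition}

\begin{proof}
Let $\Phi_0=1$ and $\Phi_c=\delta_1w\prod_{j=2}^c(\delta_j-1+\delta_jw)$ for $1\le c\le N$. Denote by $e_k(c)$ the coefficient of $w^k$ in $\Phi_c$. The largest coefficient of $\Phi_c$ does not decrease with $c$, so $e_k(c)\le E$. Sorting the terms of $\Phi_c$ by the last factor which contributes $w$, we get
\begin{equation}\label{erec}
e_{k+1}(c)=\sum_{i=0}^{c-1}e_k(i)\,\delta_{i+1}\prod_{j=i+2}^c(\delta_j-1).
\end{equation}

Impose the inequalities of $\FF$ one at a time, in order of increasing degree. We claim that at each stage, for each component $\Lambda$, there is $k$ such that $m_c(\Lambda)\le e_k(c)$ for all $c$. At the start $\Lambda=\cc^N\times\{0\}$ and $k=0$.

Suppose that the claim holds for $S$, that $f$ is the next polynomial, and put $d=\max\{1,\deg f\}$. If $\delta_{i+1}<d$, then all the inequalities of degree at most $\delta_{i+1}$ have already been imposed. So $\dim(S\cap U)<N-i$ by \eqref{type}, and $m_i(\Lambda)=0$ by \eqref{vanish}. Therefore every non-zero term in \eqref{rec} has $d\le\delta_{i+1}\le\cdots\le\delta_c$. By \eqref{erec}, the right side of \eqref{rec} is at most $e_{k+1}(c)$, and the claim follows from Lemma \ref{step}.
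\end{proof}

We now fix $\FF$, $\GG$, $X$ and $Y$ as in the theorems, with $\FF$ of type $\delta$ on $U$ and $\GG\ne\emptyset$. Put $b=\delta_N$. Let $h$ be one of the polynomials $1$, $x_i^b$, $(-x_i)^b$, and set
$$
G=\max_{g\in\GG}g/h\qquad\text{on }U_h=U\cap\{h>0\}.
$$
We shall minimize $G$ over a small box. Cubes are used for a similar purpose in \cite{K}, where the idea is attributed to Gwo\'zdziewicz.

Let $K_0$ be the field generated by the coefficients of $\FF$ and $\GG$. Choose real linear forms $\ell_1,\ldots,\ell_N$ whose $N^2$ coefficients are algebraically independent over $K_0$, and let $K_1$ be the field which they generate over $K_0$. For $I\subset\{1,\ldots,N\}$ put $\ell_I=(\ell_i)_{i\in I}$. Let $\Sigma_I$ be the set of $(u,s)\in\rr^I\times\rr$ such that $s$ is a local minimum value of $G$ on $X\cap U_h\cap\ell_I^{-1}(u)$.

\begin{lemma}\label{disc}
There is a finite set of irreducible polynomials $\Delta\in K_1[u,s]$ with $\deg_u\Delta\le E$ having the following property. Every point $(u^*,s^*)\in\Sigma_I$ for which the coordinates of $u^*$ are algebraically independent over $K_1$ is a zero of one of them.
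\end{lemma}

\begin{proof}
The set $\Sigma_I$ is semialgebraic over $K_1$. Each local minimum value is a minimum over a ball with rational centre and radius. So the fibres of $\Sigma_I\to\rr^I$ are countable, and hence finite. Consequently, a non-zero polynomial over $K_1$ vanishes on $\Sigma_I$. Let $\Delta$ be an irreducible factor of it vanishing at $(u^*,s^*)$. Then $\Delta$ generates the ideal of this point in $K_1[u,s]$, and it suffices to show that $\deg_u\Delta\le E$. We may assume that $\deg_u\Delta>0$. Then $s^*$ is transcendental over $K_1$.

Let $x^*$ be a corresponding local minimizer. Choose a closed ball $B\subset U_h$ with rational centre and radius, containing $x^*$ in its interior, such that the function
$$
\sigma(u)=\min\{G(x):x\in X\cap B,\ \ell_I(x)=u\}
$$
satisfies $\sigma(u^*)=s^*$. This function is semialgebraic over $K_1$, and $u^*$ is generic over $K_1$. So $\sigma$ is defined and analytic near $u^*$, and $\Delta(u,\sigma(u))=0$ there. Some derivative $\partial\Delta/\partial u_i$ is not divisible by $\Delta$, hence is non-zero at $(u^*,s^*)$. It follows that $\partial\sigma/\partial u_i(u^*)\ne0$ for this $i$.

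Put $K=K_0(s^*)$ and $S=Z(\FF\cup\{g-s^*h:g\in\GG\})$. The family defining $S$ has type $\delta$ on $U$. For $x\in S$ near $x^*$ we have $\sigma(\ell_I(x))\le G(x)\le s^*$. Thus $\sigma\circ\ell_I$ has a local maximum on $S$ at $x^*$. Rescaling its gradient, we find a component $\Lambda$ of $\Lambda(S)$ which contains a point $(x^*,\xi)$ with
$$
\xi\in B_0=\ell_i+\operatorname{span}_\cc\{\ell_j:j\in I,\ j\ne i\}.
$$
Since $s^*$ is transcendental over $K_1$, the coefficients of the forms $\ell_j$ are algebraically independent over $K$. Hence $B_0$ is an affine subspace of dimension $|I|-1$ which is generic for $\Lambda$.

Let $P$ be the Zariski closure of the first projection of $\Lambda\cap(\cc^N\times B_0)$. Then $\dim P\le|I|-1$. By Proposition \ref{bideg}, the part of $P$ of dimension $|I|-1$ has degree at most $m_{N-|I|+1}(\Lambda)\le E$. Both bounds remain true for the Zariski closure of $\ell_I(P)$. This closure is defined over $K_1(s^*)$ and contains $u^*$. By Gauss's lemma, $\Delta(u,s^*)$ is irreducible over $K_1(s^*)$ and generates the ideal of $u^*$ over this field. So the closure contains the hypersurface $\{\Delta(u,s^*)=0\}$, whose degree is $\deg_u\Delta$. This gives $\deg_u\Delta\le E$.
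\end{proof}

\begin{proof}[Proof of Theorems \ref{two} and \ref{twoglobal}]
Let $x\in X\setminus Y$ and $r=\varrho(x,X\cap Y)$, and suppose that the ball $B(x,r/2)$ lies in $U_h$. We first show that
\begin{equation}\label{core}
G(x)\ge c\left(\frac r{1+|x|}\right)^E.
\end{equation}
Here and below, the positive constants do not depend on $x$.

For $\theta=(\theta_i^\pm)\in(0,1)^{2N}$ put
$$
u_i^\pm=\ell_i(x)\pm\eta r\theta_i^\pm,\qquad Q=\{x'\in\rr^N:u_i^-\le\ell_i(x')\le u_i^+\text{ for all }i\},
$$
where the constant $\eta\in(0,1)$ is so small that $Q\subset B(x,r/2)$. Consider all the sets $I$, all the polynomials $\Delta$ of Lemma \ref{disc} with $\Delta(u,0)\not\equiv0$, and all choices of signs in $u=(u_i^\pm)_{i\in I}$. They give a fixed number of polynomials $\theta\mapsto\Delta(u,0)$ of degree at most $E$. If such a polynomial has degree $e$, then its leading form is $(\eta r)^e$ times a fixed non-zero form. So its supremum norm on the cube is at least $c_1r^E$.

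Divide each of these polynomials by its norm. By compactness, the product of the quotients has norm at least $2c_2>0$. On a non-empty open subset of the cube the product, and therefore each factor, exceeds $c_2$ in absolute value. Since $K_1$ is countable, we can choose $\theta$ so that the numbers $u_i^\pm$ are algebraically independent over $K_1$ and
\begin{equation}\label{lower}
|\Delta(u,0)|\ge c_1c_2r^E\qquad\text{for all the above choices}.
\end{equation}

Let $s$ be the minimum of $G$ on $X\cap Q$, attained at $x^*$. Since $Q$ contains $x$ and misses $X\cap Y$, we have $0<s\le G(x)$. Let $I$ be the set of $i$ with $\ell_i(x^*)\in\{u_i^-,u_i^+\}$, and let $u=\ell_I(x^*)$. Then $(u,s)\in\Sigma_I$, so $\Delta(u,s)=0$ for some $\Delta$ from Lemma \ref{disc}. As $\Delta$ is irreducible and $s\ne0$, it is one of the polynomials in \eqref{lower}. If $s\le1$, then
$$
c_1c_2r^E\le|\Delta(u,0)-\Delta(u,s)|\le c_3s(1+|x|)^E.
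$$
This proves \eqref{core}, which is obvious for $s>1$.

In the local case take $h=1$. Since $r\le|x|$, the ball $B(x,r/2)$ lies in $U$ for small $x$, and \eqref{core} gives \eqref{loc1}. In the global case take $h=1$ when $|x|\le2\sqrt N$. Otherwise take $h=(\pm x_i)^b$, where the index and the sign are chosen so that $\pm x_i=\max_j|x_j|$ at the given point. Then $h>0$ on $B(x,1)$ and $h(x)\ge c_4(1+|x|)^b$, so \eqref{core} gives \eqref{glob1}.

Finally, let $x$ be arbitrary (close to $0$ in the local case), put $r=\varrho(x,X\cap Y)$, and let $x'\in X$ be nearest to $x$. If $|x-x'|\ge r/2$, then \eqref{loc2} and \eqref{glob2} are clear. Otherwise $\varrho(x',X\cap Y)\ge r/2$, and $1+|x'|$ is comparable to $1+|x|$. By the mean value theorem,
$$
\dist(x,X)+\dist(x,Y)\ge\dist(x',Y)\ge c_5(1+|x'|)^{1-b}[\GG](x').
$$
It remains to apply \eqref{loc1} or \eqref{glob1} at $x'$.
\end{proof}

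\section{Proofs of Theorems \ref{many} and \ref{manyglobal}}\label{proofmany}

Both theorems follow from a statement about arcs.

\begin{proposition}\label{arc}
Let $\FF$ have type $\delta$ on an open semialgebraic set $U$. Let $\gamma$ be a real arc, analytic at $t=0$, and let $a>0$ be rational. Suppose that for small $t>0$ the closed ball of radius $t^a$ about $\gamma(t)$ lies in $U\setminus Z(\FF)$. Then the order $L$ of $[\FF](\gamma(t))$ as $t\to0^+$ satisfies
$$
L\le C_N'\,\Pi(\delta)\,a,
$$
where $C_N'$ depends only on $N$.
\end{proposition}

We fix these data. The order $L$ is an integer, and we may assume that $L>0$. We shall measure the proximity of complex varieties to $\gamma$ and cut them by hypersurfaces, as in the elimination method of Nesterenko \cite{N} and Brownawell \cite{B}. When the sheet closest to $\gamma$ is real, we cut with a violated inequality. When it is not real, we cut with a conjugate equation or a Jacobian. The Jacobian may have large degree, and Lemma \ref{jac}(b) will compensate for this.

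Take indeterminates $\pi_{il}$ and $c_i$, where $1\le i\le N+1$ and $1\le l\le N$. Let $\mathbf R$ be a real closure of $\rr(\pi,c)$, let $\mathbf C=\mathbf R(\sqrt{-1})$, and let $\mathbf K$ be the algebraically closed field of formal Puiseux series in $t$ over $\mathbf C$. A series is \emph{real} if its coefficients lie in $\mathbf R$, and \emph{integral} if its order is non-negative. The real series form a real closed field, in which $t$ is a positive infinitesimal. The order of a vector is the least order of its coordinates. For a polynomial $P$ with integral coefficients and integral points $z,z'$ we have
\begin{equation}\label{lip}
\ord(P(z)-P(z'))\ge\ord(z-z').
\end{equation}
Put
$$
\pi_i(x)=\sum_l\pi_{il}x_l,\qquad y_i=\pi_i(\gamma)+c_it^L,\qquad u_i(x)=\pi_i(x)-y_i.
$$

For an irreducible variety $W\subset\cc^N$ of dimension $k$, with ideal $I(W)$, let
$$
\Gamma(W)=\{z\in W(\mathbf K):u_1(z)=\cdots=u_k(z)=0\}.
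$$
The generic projection $(\pi_1,\ldots,\pi_k)$ is finite on $W$, of degree $\deg W$. The series $y_1,\ldots,y_k$ are integral and algebraically independent over $\cc(\pi)$. Hence the projection is \'etale over $(y_1,\ldots,y_k)$, and $\Gamma(W)$ consists of $\deg W$ integral points. Each of them is a \emph{generic} point of $W$: a complex polynomial vanishing at it belongs to $I(W)$. The coefficients of these points are algebraic over the field generated over $\cc$ by the indeterminates with $i\le k$. Therefore, for $z\in\Gamma(W)$,
\begin{equation}\label{nu}
\ord u_i(z)=\nu(z):=\min\{L,\ord(z-\gamma)\}\qquad\text{if }i>k.
\end{equation}
Define
$$
\omega(W)=\sum_{z\in\Gamma(W)}\nu(z),
$$
and extend $\omega$ additively to cycles. Then $0\le\omega(W)\le L\deg W$ and $\omega(\cc^N)=L$. For $P\in\cc[x]\setminus I(W)$, let $W\cdot P$ be the divisor of $P$ on the affine variety $W$. Its degree is at most $\deg W\deg P$.

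\begin{lemma}\label{norm}
If $k\ge1$ and $P\notin I(W)$, then $\omega(W\cdot P)=\sum_{z\in\Gamma(W)}\ord P(z)$.
\end{lemma}

\begin{proof}
Let $\pi=(\pi_1,\ldots,\pi_k)$ and $W\cdot P=\sum\mu_iW_i$. The norm of $P$ under $\pi|W$ is a polynomial over $\mathbf C$ with divisor $\sum\mu_i\pi_*W_i$ \cite[Proposition 1.4]{F}. The divisor $\pi_*W_i$ is defined by the characteristic polynomial $\chi_i$ of $\pi_k$ with respect to the finite map $(\pi_1,\ldots,\pi_{k-1})|W_i$. So the norm equals $\prod\chi_i^{\mu_i}$ up to a non-zero factor from $\mathbf C$. At the point $(y_1,\ldots,y_k)$ the norm takes the value $\prod_{z\in\Gamma(W)}P(z)$, and $\chi_i$ takes the value $\pm\prod_{z\in\Gamma(W_i)}u_k(z)$. Now take orders and use \eqref{nu}.
\end{proof}

Part (b) of the next lemma is in the spirit of Teissier's inequalities for mixed multiplicities \cite{T}.

\begin{lemma}\label{jac}
Let $W$ be irreducible of dimension $k\ge1$ and codimension $j\ge1$. Let $Q_1,\ldots,Q_j\in I(W)$, and let $J$ be a $j\times j$ minor of their Jacobian matrix.

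{\rm(a)} If $z\in\Gamma(W)$ and $z'\ne z$ is an integral common zero of $Q_1,\ldots,Q_j$, $u_1,\ldots,u_k$, then $\ord J(z)\ge\ord(z-z')$.

{\rm(b)} If $V\supset W$ is irreducible of dimension $k+1$, then for every integer $n\ge1$,
$$
\sum_{z\in\Gamma(W)}\ord J(z)\ge n\,\omega(W)-\binom{n+1}2\omega(V).
$$
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma(W)$ and $Q=(Q_1,\ldots,Q_j)$. Let $w_1,\ldots,w_j\in\mathbf C^N$ be a basis of the common kernel of $\pi_1,\ldots,\pi_k$, and put $J_0(x)=\det(dQ(x)w_1,\ldots,dQ(x)w_j)$. We first show that
\begin{equation}\label{trans}
\ord J(z)\ge\ord J_0(z)\qquad\text{for }z\in\Gamma.
\end{equation}
We have $z\ne\gamma$, since $\pi_1(z-\gamma)=c_1t^L$. Choose $l$ with $\ord(z_l-\gamma_l)=\ord(z-\gamma)$. For $i\le k$, the derivation $\partial_i=\partial/\partial\pi_{il}$ extends to $\mathbf C$, and then coefficientwise to $\mathbf K$. It kills $\gamma$ and does not lower orders. So the vector $v_i=-\partial_iz/(z_l-\gamma_l)$ is integral. Applying $\partial_i$ to the equations $Q(z)=0$ and $u_1(z)=\cdots=u_k(z)=0$, we get $dQ(z)v_i=0$, $\pi_i(v_i)=1$, and $\pi_{i'}(v_i)=0$ for the other $i'\le k$. Thus, for a coordinate vector $e$, the vector $e-\sum_i\pi_i(e)v_i$ is an integral combination of $w_1,\ldots,w_j$, and it has the same image under $dQ(z)$ as $e$. This gives \eqref{trans}.

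On the affine space $\Omega=\{u_1=\cdots=u_k=0\}$ take coordinates $\zeta_1,\ldots,\zeta_j$ with origin at a point of $\Gamma$ and axes $w_1,\ldots,w_j$. Write
$$
Q(\zeta)-Q(\zeta')=M(\zeta,\zeta')(\zeta-\zeta'),
$$
where $M$ is a matrix of polynomials with integral coefficients, and let $\mathcal B=\det M$ be the Bezoutian. Then $\mathcal B(z,z)=J_0(z)$, while $\mathcal B(z,z')=0$ for distinct zeros $z,z'\in\Omega$ of $Q$. Together with \eqref{lip} and \eqref{trans}, this proves (a).

To prove (b), choose $q$ so that the coordinates of all the points of $\Gamma$ and $\Gamma(V)$ lie in $\OO=\mathbf C[[t^{1/q}]]$. We normalize the length of $\OO$-modules so that $\OO/t\OO$ has length $1$. Let $A\subset\OO^\Gamma$ be the image of $\OO[x]$ under evaluation. For $z\in\Gamma$, the function $\mathcal B(z,\cdot)$ belongs to $A$, equals $J_0(z)$ at $z$, and vanishes on the rest of $\Gamma$. By \eqref{trans},
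\begin{equation}\label{colength}
\operatorname{length}(\OO^\Gamma/A)\le\sum_{z\in\Gamma}\ord J(z).
\end{equation}
The submodule $\mathfrak a=\prod_{z\in\Gamma}t^{n\nu(z)}\OO$ of $\OO^\Gamma$ has colength $n\,\omega(W)$. Hence the left side of \eqref{colength} is at least $n\,\omega(W)-\operatorname{length}(A/(A\cap\mathfrak a))$, and it remains to prove that
\begin{equation}\label{hilb}
\operatorname{length}(A/(A\cap\mathfrak a))\le\binom{n+1}2\omega(V).
\end{equation}

Put $T=u_{k+1}$ and $S=u_{k+2}$, and regard $V\cap\Omega$ as a reduced algebraic set over the fraction field of $\OO$. Since $(\pi_1,\ldots,\pi_{k+1})$ is finite on $V$, the coordinates on $V\cap\Omega$ are integral over $\OO[T]$. By Krull's theorem, $V\cap\Omega$ then has pure dimension one. The map $T$ on this curve is \'etale over $0$, with fibre $\Gamma(V)$.

Let $R$ be the integral closure of $\OO[T]$ in the ring of rational functions of the curve. It is finite over $\OO[T]$, and it is a product of normal domains of dimension two. So $R$ is Cohen--Macaulay, and hence projective over the regular ring $\OO[T]$. Thus $R/TR$ is a free $\OO$-module, on which $S$ acts with determinant $\prod_{z\in\Gamma(V)}S(z)$. It follows that $R/(T,S)$ has length $\omega(V)$. Counting the monomials in $T,S$ of degree less than $n$, we see that $R/(T,S)^n$ has length at most $\binom{n+1}2\omega(V)$.

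Lift each $z\in\Gamma$ to a $\mathbf K$-point of the normalization of the curve. The elements of $R$ take integral values there, while $T$ and $S$ have order $\nu(z)$ by \eqref{nu}. So a polynomial in $\OO[x]$ whose image in $R$ lies in $(T,S)^n$ evaluates to an element of $\mathfrak a$. Therefore $A/(A\cap\mathfrak a)$ is a quotient of a submodule of $R/(T,S)^n$. This proves \eqref{hilb}.
\end{proof}

We shall use the following converse of B\'ezout's inequality, due to M.~Walsh \cite[Theorem 1.3]{W}, which refines a theorem of M.~Chardin and P.~Philippon \cite{CP}. \emph{There is an integer $\mu=\mu(N)$ such that every irreducible variety $W\subset\cc^N$ of codimension $j$ is a component of the zero set of some polynomials $h_1,\ldots,h_j$ with $\prod\deg h_i\le\mu\deg W$.}

\begin{lemma}\label{equations}
There is $\Theta=\Theta(N)\ge1$ with the following property. For every irreducible variety $W\subset\cc^N$ of codimension $j\ge1$ there are an integer $m\ge1$, polynomials $Q_1,\ldots,Q_j\in I(W)$ of degree at most $m$ having a $j\times j$ Jacobian minor $J\notin I(W)$, and an irreducible variety $V\supset W$ of codimension $j-1$, such that
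$$
m\deg V\le\Theta\deg W.
$$
\end{lemma}

\begin{proof}
Take $h_1,\ldots,h_j$ as above, with $h_j$ of the largest degree $m_0$. Let $V$ be a component of $\{h_1=\cdots=h_{j-1}=0\}$ containing $W$. Its codimension is $j-1$, and B\'ezout's inequality gives $m_0\deg V\le\mu\deg W$. It suffices to find the $Q_i$ with degrees $O_N(m_0)$.

By the refined B\'ezout theorem \cite[\S12.3]{F}, the ideal $(h_1,\ldots,h_j)$ has colength at most $\mu$ in the local ring of $\cc^N$ along $W$. So it contains $I(W)^\mu$ in this ring. Suppose that $Q_1,\ldots,Q_r\in I(W)$, where $0\le r<j$, have degrees $O_N(m_0)$ and independent differentials at a general point of $W$. Near this point they define a manifold $M\supsetneq W$. Some $h_i|M$ vanishes along $W$ to an order $e$ with $1\le e\le\mu$.

By Cramer's rule, the tangent bundle of $M$ is spanned near this point by polynomial vector fields whose non-zero coefficients are, up to sign, $r\times r$ Jacobian minors of $Q_1,\ldots,Q_r$. For $r=0$ we take the coordinate fields. Applying $e-1$ suitable fields to $h_i$, we obtain a polynomial $Q_{r+1}$ of degree $O_N(m_0)$ whose restriction to $M$ has order exactly one along $W$. Then $Q_{r+1}\in I(W)$, and the differentials of $Q_1,\ldots,Q_{r+1}$ are independent at a general point of $W$. The construction ends after $j\le N$ steps.
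\end{proof}

\begin{proof}[Proof of Proposition \ref{arc}]
For $0\le j\le N$ put
$$
\theta_j=\sup\{\omega(W)/\deg W:\ W\text{ irreducible of codimension }j\}.
$$
Then $\theta_j\le\theta_0=L$, and $\omega\le\theta_j\deg$ on effective cycles of codimension $j$. Moreover, $\theta_N\le a$. Indeed, a point $z\in\cc^N$ with $\ord(z-\gamma)>a$ would be $\gamma(0)$. It would lie outside $Z(\FF)$ by the assumption on the balls, contrary to $L>0$.

Put $A_j=(16N\Theta)^{j-1}$, and let $j_0$ be the first index with $\theta_{j_0}\le2a$. We prove by induction that
\begin{equation}\label{descent}
\theta_{j+1}\ge\frac{\theta_j}{A_{j+1}\delta_{j+1}}\qquad\text{for }0\le j<j_0.
\end{equation}
This gives the assertion with $C_N'=2A_1\cdots A_N$.

Let $j<j_0$. Choose an irreducible $W$ of codimension $j$ with $\omega(W)\ge\frac12\theta_j\deg W$. Choose $z\in\Gamma(W)$ for which $\rho=\nu(z)$ is largest. Then $a<\rho\le L$. By \eqref{lip} and Lemma \ref{norm},
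\begin{equation}\label{cut}
P\notin I(W),\quad\ord P(\gamma)\ge\rho\qquad\Longrightarrow\qquad\omega(W\cdot P)\ge\omega(W).
\end{equation}

\emph{Claim.} If $z$ is real, then some $f\in\FF$ of degree at most $\delta_{j+1}$ satisfies the hypotheses of \eqref{cut}.

Since $\ord(z-\gamma)>a$, the Tarski--Seidenberg principle shows that $z$ belongs to the extension of $U\setminus Z(\FF)$ to the field of real series. If $\delta_{j+1}=\delta_N$, take any $f\in\FF$ with $f(z)>0$. Otherwise, by \eqref{type}, the inequalities of degree at most $\delta_{j+1}$ define in $U$ a set of dimension less than $\dim W$. Its Zariski closure does not contain the generic point $z$ of $W$. So again $f(z)>0$ for some $f\in\FF$ of degree at most $\delta_{j+1}$. In both cases $f\notin I(W)$ and
$$
f(\gamma)-f(z)<f(\gamma)\le[\FF](\gamma).
$$
The outer terms have order at least $\rho$, and hence so does $f(\gamma)$. This proves the Claim.

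For $j=0$ we have $W=\cc^N$, and $z$ is real. The Claim and \eqref{cut} give $\theta_1\delta_1\ge L$, which is \eqref{descent}.

Let $j\ge1$. Take $m$, $Q_i$, $J$ and $V$ from Lemma \ref{equations}, and put $\tau=m/(2\Theta A_j\delta_j)$. By the induction hypothesis,
\begin{equation}\label{tau}
\omega(V)\le\theta_{j-1}\deg V\le A_j\delta_j\theta_j\frac{\Theta\deg W}m\le\frac{\omega(W)}\tau.
\end{equation}

Consider first the case $\tau\ge4$. Lemmas \ref{norm} and \ref{jac}(b) with $n=\lfloor\tau\rfloor$, together with \eqref{tau}, give
$$
\omega(W\cdot J)\ge\frac{n-1}2\,\omega(W)\ge\frac\tau4\,\omega(W).
$$
Since $\deg(W\cdot J)\le Nm\deg W$, we obtain
$$
\theta_{j+1}\ge\frac{\tau\theta_j}{8Nm}=\frac{\theta_j}{A_{j+1}\delta_j},
$$
which implies \eqref{descent}.

Now let $\tau<4$, so that $Nm\le\frac12A_{j+1}\delta_{j+1}$. For \eqref{descent} it suffices to find a polynomial $P$ of degree at most $\frac12A_{j+1}\delta_{j+1}$ which satisfies the hypotheses of \eqref{cut}. If $z$ is real, we use the Claim. Otherwise its conjugate $\bar z$ is different from $z$. Since $\gamma$ and the $u_i$ are real, $\bar z$ is a zero of $u_1,\ldots,u_{N-j}$, and $\ord(\bar z-\gamma)\ge\rho$.

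If $Q_i(\bar z)\ne0$ for some $i$, let $P$ be the polynomial conjugate to $Q_i$. Then $P(z)\ne0$ and $P(\bar z)=0$, so $P\notin I(W)$ and $\ord P(\gamma)\ge\rho$. If all the $Q_i$ vanish at $\bar z$, then $\ord J(z)\ge\rho$ by Lemma \ref{jac}(a). Hence $\ord J(\gamma)\ge\rho$ by \eqref{lip}, and we take $P=J$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{many} and \ref{manyglobal}]
Take an integer $C_N\ge3C_N'$, put $Z=Z(\FF)$, and suppose that one of the two inequalities fails. By curve selection there is a real arc $\gamma$, given by convergent Laurent series, such that $\gamma(t)\notin Z$ for small $t>0$ and
\begin{equation}\label{contra}
\ord[\FF](\gamma)>C_N\Pi(\delta)\alpha,\qquad\text{where}\quad\alpha=\ord\frac{\varrho(\gamma,Z)}{1+|\gamma|}\ge0.
\end{equation}
In the local case we may also assume that $\gamma(0)=0$.

If $\gamma$ is bounded, then \eqref{contra} gives $\gamma(0)\in Z$, so $\alpha>0$. Proposition \ref{arc} applies with $a=2\alpha$ and contradicts \eqref{contra}.

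If $\gamma$ is unbounded, then again $\alpha>0$. After permuting the coordinates and changing a sign, we may assume that $\gamma_1$ is positive and comparable to $|\gamma|$. The map $\iota$ from \eqref{iota} is an involution of $U=\{x_1>0\}$, and $\gamma^*=\iota\circ\gamma$ is analytic at $0$. For $f\in\FF$, the polynomial $f^*=x_1^{\deg f}(f\circ\iota)$ has degree at most $\deg f$ and has the sign of $f\circ\iota$ on $U$. So the family $\FF^*$ of these polynomials has type $\delta$ on $U$, and $[\FF^*](\gamma^*)\le[\FF](\gamma)$ for small $t$.

For small $t$ the ball of radius $t^{3\alpha}$ about $\gamma^*(t)$ lies in $U$, and the derivative of $\iota$ on it is $O(|\gamma|^2)$. Since $t^{3\alpha}|\gamma|^2=o(\varrho(\gamma,Z))$, this ball misses $Z(\FF^*)$. Proposition \ref{arc}, applied to $\FF^*$ and $\gamma^*$ with $a=3\alpha$, contradicts \eqref{contra}.
\end{proof}

\end{document}
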